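# Density of minimal triples without pcf

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a direct proof of Shelah's theorem that minimal triples are dense in an abstract elementary class which is categorical in $\lambda$ and $\lambda^+$ and has fewer than $2^{\lambda^{++}}$ models in $\lambda^{++}$, assuming $2^\lambda<2^{\lambda^+}<2^{\lambda^{++}}$. We quote only the weak diamond and the standard amalgamation theorem.

---

The main result of [Sh:603] is the density of minimal triples (Claim 2.16A; we use the labels of the arXiv source). Its proof divides into cases by pcf theory and then invokes the general coding theorems of [Sh:576, §3]. The later treatment in [Sh:838, §4] rebuilds that machinery and obtains $\mu_{\rm unif}(\lambda^{++},2^{\lambda^+})$ models from a failure of density. In [MVY], minimal types are obtained under an additional bound on the number of types.

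Theorem 1.17 below is the original statement, with the bound $2^{\lambda^{++}}$, for every infinite $\lambda$. A short induction, 1.6(3), replaces the pcf theory. A single construction, 1.14, replaces the coding theorems. The full number of models comes from gluing conditions with almost disjoint supports. We do not treat the side results of [Sh:603] on $IE$ and on [Sh:576, 4.2].

Several ideas are Shelah's, and we prove the forms we need. Claims 1.5 and 1.8 are versions of 2.12 and 2.6–2.7 of [Sh:603]. That paper also counts sets of realized types, and uses the classical fact, adapted in 1.7, that a tree with many branches rules out saturated ideals. Amalgamating by a fixed rule at almost all levels comes from [Sh:576, §3] and [Sh:838]. The final count is modelled on the proof of [Sh:88, 3.5]; see also [Ba, Ch. 17].

**1.1 Context.**

- (a) $\mathfrak K$ is an abstract elementary class with $|\tau(\mathfrak K)|\le LS(\mathfrak K)\le\lambda$. Put $\kappa=\lambda^+$ and $\theta=\lambda^{++}$.
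- (b) $2^\lambda<2^\kappa<2^\theta$.
- (c) $\mathfrak K$ is categorical in $\lambda$ and in $\kappa$.

Models of size $\lambda$ are *small* and those of size $\kappa$ are *big*. Embeddings and $\le$ are those of $\mathfrak K$, and $\mathcal S(M)$ is the set of Galois types over $M$. "Almost all" means all in some club. For a set $A$ of size at most $\kappa$, $\langle A[i]:i<\kappa\rangle$ is a continuous increasing sequence of sets of size at most $\lambda$ with union $A$. If $A$ is a big model, these are small submodels. Any two such sequences agree for almost all $i$.

**1.2 Definition.** 1) A *triple* is $(M,N,a)$ with $M\le N$ small and $a\in N\setminus M$. A triple $(M',N',a)$ is *above* it if $M\le M'$ and $N\le N'$. A triple is *minimal* if its type has at most one nonalgebraic extension to each small $M'\ge M$. It is *bad* if no triple above it is minimal.

2) Let $\mu\in\{\kappa,\theta\}$. A *colouring* of $\mu$ assigns $G(i,z)\in\{0,1\}$ to each $i<\mu$ and $z\subseteq i$. A function $g\in{}^\mu2$ *escapes* $G$ on $S\subseteq\mu$ if there is no $X\subseteq\mu$ with $g(i)=G(i,X\cap i)$ for almost all $i\in S$.

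We code fewer than $\mu$ relations on $\mu$ by one set $X$ in a fixed way, so that $X\cap i$ codes their restrictions to $i$ for almost all $i$. Colourings are $0$ wherever we do not specify them.

**1.3 Fact.** 1) ([Sh:88, 3.5].) In Context 1.1, small models have the amalgamation property.

2) (Weak diamond; [DS], [Sh:638], stated in this partition form in [MVY, §2].) For $\mu\in\{\kappa,\theta\}$ there are pairwise disjoint $E_\varepsilon\subseteq\mu$, $\varepsilon<\mu$, such that for each colouring of $\mu$ some $g$ escapes it on every $E_\varepsilon$, and hence on $\mu$.

By amalgamation, a nonalgebraic extension of $\mathrm{tp}(a,M,N)$ to $M'$ is represented by an embedding $k$ of $M'$ over $M$ into an extension of $N$, with $a\notin kM'$. So badness depends only on the type, and passes to nonalgebraic extensions.

**1.4 Hypothesis** (through 1.16). There is a bad triple.

By categoricity there is then one over every small model. For $T\subseteq{}^{<\sigma}2$, let $[T]$ be the set of $\rho\in{}^\sigma2$ all of whose proper initial segments lie in $T$.

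**1.5 Claim.** Assume

- (a) $M\le M'$ are small and $p\in\mathcal S(M)$ is bad;
- (b) $\sigma\le\lambda$ is a limit ordinal, $T\subseteq{}^{<\sigma}2$ and $|T|\le\lambda$.

*Then* $p$ has at least $|[T]|$ extensions over some small $M''\ge M'$.

*Proof.* We may assume $T$ is closed under initial segments. Let $p=\mathrm{tp}(a,M,N)$. Starting from the inclusion $M\to N$, choose embeddings $k_\eta:M_\eta\to N_\eta$ of small models for $\eta\in{}^{\le\sigma}2$, increasing and continuous along branches, with $a\notin k_\eta M_\eta$. Let $p_\eta\in\mathcal S(M_\eta)$ be the type of $a$ pulled back by $k_\eta$. It is not minimal, so we can arrange $M_{\eta0}=M_{\eta1}$ and $p_{\eta0}\ne p_{\eta1}$.

Go through $T$ in order of length, amalgamating once for each node. This gives a small $M''\ge M'$ and embeddings $h_\eta:M_{\eta0}\to M''$ over $M$, increasing along branches. For $\rho\in[T]$, extend to $M''$ the image of $p_\rho$ under $\bigcup_{\alpha<\sigma}h_{\rho\restriction\alpha}$. Branches that part at $\eta$ give types that differ over $h_\eta M_{\eta0}$. $\square_{1.5}$

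Call a set $A$ *coverable* if $([A]^{\le\kappa},\subseteq)$ has a cofinal subset of size at most $2^\lambda$.

**1.6 Claim.** 1) If $k:M\to N$ is an embedding, $(kM,N,a)$ is bad and $M'\ge M$ is small, then $k$ extends to some $k':M'\to N'\ge N$ with $(k'M',N',a)$ bad.

2) If $2^\lambda>\kappa$, there are more than $\kappa$ bad types over each small model.

3) Sets of size $2^\lambda$ are coverable.

*Proof.* Let $\sigma\le\lambda$ and let $T\subseteq{}^{<\sigma}2$ have size at most $\kappa$. Each branch of $T$ lies in some $T[i]$, so

$(*)$ $[T]$ is a union of $\kappa$ sets $[T']$ with $|T'|\le\lambda$.

1), 2) Let $\mu\in\{\lambda,\kappa\}$ with $\mu<2^\lambda$, and let $\sigma$ be the least cardinal with $2^\sigma>\mu$. Then $|{}^{<\sigma}2|\le\mu$. Using $(*)$ if $\mu=\kappa$, we find a tree of size at most $\lambda$ with more than $\mu$ branches. By 1.5, a bad type over $M$ has more than $\mu$ extensions over some $M''\ge M'$, and at most $\lambda$ of them are algebraic. Restricting a nonalgebraic one to $M'$ gives (1). Categoricity in $\lambda$ gives (2).

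3) Coverability passes to sets of smaller or equal size, and to unions of $\lambda$ sets because $(2^\lambda)^\lambda=2^\lambda$.

For small $M$, the set $\mathcal S(M)$ is coverable. Indeed, any $\kappa$ types over $M$ are realized in some big extension of $M$, and each big extension realizes at most $\kappa$ types. By categoricity in $\kappa$, there are at most $\kappa^\lambda=2^\lambda$ big extensions up to isomorphism over $M$.

We saw above that $|\mathcal S(M)|\ge\kappa$. So by 1.5, for limit $\sigma$ each set $[T]$ in $(*)$ has size at most $|\mathcal S(M)|$, and is coverable.

We now show by induction on ordinals $\sigma\le\lambda$ that ${}^\sigma2$ is coverable. Only limit $\sigma$ needs an argument. The set ${}^{<\sigma}2$ is a union of at most $\lambda$ coverable sets; let $\mathcal C$ witness that it is coverable. Every subset of ${}^\sigma2$ of size at most $\kappa$ lies in $[T]$ for some $T\in\mathcal C$. Take the union of witnessing families for these at most $2^\lambda$ sets $[T]$. $\square_{1.6}$

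From now on, *almost disjoint* means having nonstationary intersection.

**1.7 Claim.** Assume $2^\kappa>\theta$. For each colouring $G$ of $\kappa$ there is a colouring $G'$ with this property: if $g$ escapes $G'$ on $S$, then $S$ has $\theta$ pairwise almost disjoint subsets on each of which $g$ escapes $G$.

*Proof.* By 1.6(3), ${}^\kappa2$ is a union of $2^\lambda$ sets $[T]$ with $T\subseteq{}^{<\kappa}2$ and $|T|\le\kappa$. Fix such a $T$ with $|[T]|>\theta$. Well-ordering $T$ in type $\kappa$, we get maps $s_\varepsilon:T\to T$, $\varepsilon<\lambda$, such that of any two nodes one is the image of the other under some $s_\varepsilon$. For $\rho,\nu\in[T]$ put
$$B(\rho,\nu,\varepsilon)=\{i<\kappa:\rho\restriction i=s_\varepsilon(\nu\restriction i)\}.$$
The sets $B(\rho,\nu,\varepsilon)$ and $B(\nu,\rho,\varepsilon)$ for $\varepsilon<\lambda$ cover $\kappa$. List them in a fixed way as $B_\zeta$, $\zeta<\lambda$. On a code for $\rho\restriction i$, $\nu\restriction i$ and $\langle z_\zeta:\zeta<\lambda\rangle$, let $G'$ return $G(i,z_\zeta)$ for the least $\zeta$ with $i\in B_\zeta$.

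Suppose $g$ escapes $G'$ on $S$. For all $\rho,\nu$ it escapes $G$ on some $S\cap B_\zeta$, since otherwise we could code the $\lambda$ witnesses together and intersect their clubs. Call $\rho$ a *predecessor* of $\nu$ if $g$ escapes $G$ on $S\cap B(\rho,\nu,\varepsilon)$ for some $\varepsilon$. Of any two branches, one is thus a predecessor of the other.

Some $\nu$ has at least $\theta$ predecessors. Otherwise fix $\theta$ branches and a further branch that is a predecessor of none of them; all $\theta$ are then its predecessors. Among the predecessors of $\nu$, some $\theta$ use the same $\varepsilon$, and their sets $B(\rho,\nu,\varepsilon)$ have pairwise bounded intersections. $\square_{1.7}$

$$*\qquad*\qquad*$$

An *amalgam* of small models $N,M'$ is a pair $(f,k)$ of embeddings of $N$ and $M'$ into one model. It is *over* $M$ if $f$ and $k$ agree on $M$. Two amalgams are *equivalent* if embeddings of their targets into a common model make them equal; a big target is first replaced by a small submodel containing both images. By 1.3(1) this is an equivalence relation.

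**1.8 Claim.** There are small $M<L$ such that for every bad $(M,N,b)$, the models $N$ and $L$ have two inequivalent amalgams over $M$.

*Proof.* Otherwise, for all small $M\le L$ there is a bad $(M,N,b)$ such that $N$ has a unique amalgam with $L$ over $M$. We choose small $M_\eta\le L_\eta$ for $\eta\in{}^{<\kappa}2$, increasing and continuous along branches, with universes contained in $\kappa$. Given $\eta$, choose in turn

- a bad $(M_\eta,M_{\eta1},b_\eta)$ such that $M_{\eta1}$ has a unique amalgam with $L_\eta$ over $M_\eta$, with $M_{\eta1},L_\eta\le L_{\eta1}$;
- $M_{\eta0}>M_\eta$ having a unique amalgam with $L_{\eta1}$ over $M_\eta$, with $M_{\eta0},L_{\eta1}\le L_{\eta0}$.

We show:

$(*)$ if $\eta0\trianglelefteq\nu$, then $M_{\eta1}$ does not embed in $M_\nu$ over $M_\eta$.

Let $e$ embed $M_{\eta1}$ over $M_\eta$ in a small extension of $M_\nu$. Enlarging the target as needed, we extend $e$ to an embedding of $L_\rho$ fixing $M_\rho$ pointwise, by induction on $\rho$ with $\eta0\trianglelefteq\rho\trianglelefteq\nu$. At limits take unions. To reach $\rho m$, first extend $e$ to $L_{\rho1}$ if $m=0$. Then $(\mathrm{id}_{M_{\rho m}},e)$ is equivalent to the pair of inclusions into $L_{\rho m}$, which gives the required extension.

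It follows that $e(b_\eta)\in M_\nu$ if and only if $b_\eta\in M_\nu$, whatever $e$ was. By 1.6(1) some $e$ has $e(b_\eta)\notin M_\nu$. So all do, and $(*)$ holds.

Fix a big $P$ with universe $\kappa$. For each $\eta\in{}^\kappa2$ there is an isomorphism $h:\bigcup_iM_{\eta\restriction i}\to P$. By $(*)$, $\eta(i)=1$ exactly when $h\restriction M_{\eta\restriction i}$ extends to an embedding of $M_{(\eta\restriction i)1}$ in $P$. This test defines a colouring which no $\eta$ escapes on $\kappa$, contrary to 1.3(2). $\square_{1.8}$

**1.9 Definition.** 1) Fix a big model $U$ whose universe is the set of even ordinals below $\kappa$, and write $U_j=U[j]$. We build the chain so that:

- if $2^\lambda=\kappa$, every small extension of each $U_j$ embeds in $U$ over $U_j$ (there are only $\kappa$ requirements);
- if $2^\lambda>\kappa$, each $(U_j,U_{j+1})$ is isomorphic to the pair in 1.8.

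2) Fix a bad $p_*\in\mathcal S(U_0)$. If $2^\lambda>\kappa$, use 1.6(2) to choose it omitted by $U$. Represent it by $k_*:U_0\to N_*$ and $a\in N_*$, where $N_*\subseteq\kappa$ is small.

3) A *piece of index $j$* is a pair $x=(N_x,k_x)$, where $N_x\ge N_*$ is small, $N_x\subseteq\kappa$, and $k_x:U_j\to N_x$ is an embedding extending $k_*$ with $a\notin k_xU_j$. Pieces are ordered by extension.

Each piece gives a bad triple. The union of a chain of fewer than $\kappa$ pieces is a piece.

**1.10 Claim.** Assume $x\le y$ are pieces, and either $x=y$ or $2^\lambda=\kappa$. *Then* there are pieces $y^0,y^1\ge y$, of a common index greater than that of $y$, such that $(\mathrm{id}_{N_x},k_{y^0})$ and $(\mathrm{id}_{N_x},k_{y^1})$ are inequivalent.

*Proof.* The type of $a$ given by $y$ has two nonalgebraic extensions over some small model. If $2^\lambda=\kappa$, we can take that model inside $U$. Represent the two types in extensions of $N_y$, and use 1.6(1) to reach a common index. The amalgams are inequivalent because $a\in N_x$.

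If $2^\lambda>\kappa$ and $x=y$ has index $j$, use the two amalgams of $N_x$ with $U_{j+1}$ given by 1.8. Neither puts $a$ in the image of $U_{j+1}$, since $U$ omits $p_*$. $\square_{1.10}$

$$*\qquad*\qquad*$$

We want to keep extending a big model while preventing a given extension of it from ever being embedded. To do so, we mark a small submodel containing its $i$-th level, and amalgamate the $i$-th levels of all later models with the marked one by a fixed rule. These amalgams can then be computed from information below $i$, and the weak diamond supplies an extension that disagrees with every such computation. Later requirements mark larger models, so we keep a tower of them.

**1.11 Definition.** 1) A *tower* $t$ is a commuting system $\langle M_\xi,e_{\xi\zeta}:\xi\le\zeta<\mathrm{ht}(t)\rangle$ of small models $M_\xi\subseteq\kappa$ and embeddings $e_{\xi\zeta}:M_\xi\to M_\zeta$, with $\mathrm{ht}(t)<\kappa$. It may be empty. Write $t\subseteq t'$ if every model and map of $t$ is extended by the corresponding one of $t'$. A *placement* of $t$ in $P$ is a family $\pi$ of embeddings $\pi_\xi:M_\xi\to P$ commuting with the $e_{\xi\zeta}$.

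2) Suppose $t$ is nonempty, $f:M_0\to N\subseteq\kappa$ is an embedding, and $(fM_0,N,b)$ is bad. We fix $F(t,f,N,b)=(t',f')$ such that

- (a) $t'\supseteq t$ is a tower of the same height;
- (b) $f'\supseteq f$ is an isomorphism of $M'_0$ onto $N$;
- (c) for each $\xi$, the image of $f'^{-1}(b)$ in $M'_\xi$ lies outside $M_\xi$.

To define it, choose $M'_0$ and $f'$, and proceed by recursion on $\xi>0$. The direct limits of the lower levels of $t$ and $t'$ form a bad triple with the image of $b$, and the first limit embeds in $M_\xi$. So 1.6(1) supplies $M'_\xi$ and the maps into it. Always take the first candidate in a fixed well-ordering. Then **$F$ commutes with truncating towers.**

**1.12 Definition.** 1) A *condition* $c$ consists of a big model $U_c$ and, for $i<\kappa$, a tower $t^c_i$ with a placement $\pi^c_i$ in $U_c$. Its *support* $\operatorname{supp}c$ is the set of $i$ with $t^c_i$ nonempty. We require $\pi^c_{i,0}$ to have range $U_c[i]$ for almost all $i$ in the support.

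Conditions on the same model that agree for almost all $i$ are identified, and supports are compared modulo nonstationary sets. The *restriction* $c|S$ empties the towers outside $S$. An isomorphism $h$ defined on $U_c$ gives a condition $hc$, with the same towers and with placements $h\pi^c_i$.

2) $d$ is a *strengthening* of $c$ if $U_d=U_c$ and $(t^c_i,\pi^c_i)$ is an initial segment of $(t^d_i,\pi^d_i)$ for almost all $i$.

3) $d$ is a *lift* of $c$ if $U_c<U_d$, the supports are equal, and there are $b\in U_d$ and an injection $\ell:U_d\to\kappa$ such that, for almost all $i$ in the support, $\pi^c_i\subseteq\pi^d_i$ and
$$(t^d_i,\ \ell\pi^d_{i,0})=F\big(t^c_i,\ \ell\pi^c_{i,0},\ \ell(U_d[i]),\ \ell b\big).$$

4) A *run* is a sequence of conditions $c_\gamma$ in which each $c_{\gamma+1}$ is a strengthening or a lift of $c_\gamma$. At a limit $\gamma$ we require $U_{c_\gamma}=\bigcup_{\beta<\gamma}U_{c_\beta}$ and, for almost all $i$,
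$$(t^{c_\gamma}_i,\pi^{c_\gamma}_i)=\bigcup_{\beta\in\gamma[i]}(t^{c_\beta}_i,\pi^{c_\beta}_i),$$
the union being taken level by level. Write $c\le d$ if a run of length less than $\theta$ leads from $c$ to $d$.

5) Let $P\le W$ be big. A model extending $P$ *realizes* $(P,W)$ if $W$ embeds in it over $P$. A condition $c$ with $P\le U_c$ *forbids* $(P,W)$ if no $U_d$ with $d\ge c$ realizes it.

Runs can be concatenated, restricted to a set $S$, and moved by isomorphisms. So $\le$ is transitive and is preserved by restriction and by isomorphisms. Also $c|S\le c$.

**1.13 Claim.** 1) Every run of limit length $\gamma<\theta$ can be continued by a limit $c_\gamma$. A set almost disjoint from every earlier support is almost disjoint from $\operatorname{supp}c_\gamma$.

2) There is a function $D$ with the following property. If $c\le d$ and $U_d\subseteq\kappa$, then for some $X\subseteq\kappa$ and almost all $i\in\operatorname{supp}c$,
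$$D(i,\,X\cap i,\,t^c_i,\,\pi^c_{i,0})=\big(t^d_i\restriction\mathrm{ht}(t^c_i),\ \pi^d_{i,0}\big).$$

*Proof.* 1) By induction along the run, for $\beta<\beta'<\gamma$ the $i$-th tower and placement of $c_{\beta'}$ extend those of $c_\beta$ for almost all $i$. By diagonal intersection, for almost all $i$ this holds for all $\beta<\beta'$ in $\gamma[i]$ at once. So the unions in 1.12(4) exist. The bottom level is placed onto $\bigcup_{\beta\in\gamma[i]}U_{c_\beta}[i]$, which is $U_{c_\gamma}[i]$ for almost all $i$. The statement on supports is another diagonal intersection.

2) Take a run $\langle c_\gamma:\gamma\le\alpha\rangle$ from $c$ to $d$. Name its indices by distinct ordinals below $\kappa$, and let $u_i$ be the set of indices with names below $i$. Let $X$ code the model $U_d$, the order of the indices, the sets $U_{c_\gamma}$, which steps are lifts, and the witnesses $\ell,b$ of each lift. For almost all $i$:

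- $u_i$ contains $0$ and $\alpha$, and is closed under immediate successors and predecessors within $\alpha+1$;
- for $\gamma\in u_i$ we have $\gamma[i]=u_i\cap\gamma$ and $U_{c_\gamma}[i]=U_{c_\gamma}\cap i$, and the clause of 1.12 producing $c_\gamma$ holds at $i$;
- for each lift $c_\gamma$ with $\gamma\in u_i$, the set $X\cap i$ codes $b$ and $\ell\restriction U_{c_\gamma}[i]$.

Let $D$ perform the following recursion along $u_i$, starting from $(t^c_i,\pi^c_{i,0})$. At a lift, apply the equation of 1.12(3). At a strengthening, do nothing. At a limit, take unions. This uses only the arguments of $D$. Since $F$ commutes with truncation, it produces the first $\mathrm{ht}(t^c_i)$ levels of each $t^{c_\gamma}_i$, together with $\pi^{c_\gamma}_{i,0}$. $\square_{1.13}$

**1.14 Claim.** For each condition $c$ with $U_c=U$ there are a colouring $G_c$ of $\kappa$ and, for each $g\in{}^\kappa2$, a strengthening $c^0$ and a lift $c^1$ of $c$, such that:

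- (a) at every $i\notin\operatorname{supp}c$, $G_c$ agrees with a colouring $G_*$ independent of $c$;
- (b) if $g$ escapes $G_c$ on $S$, and either $2^\lambda=\kappa$ or $S$ is almost disjoint from $\operatorname{supp}c$, then $c^0|S$ forbids $(U,U_{c^1})$.

In particular, by categoricity, every condition has a lift.

*Proof.* Write $t_i,\pi_i$ for the data of $c$. We may assume $\pi_{i,0}$ has range $U_i$ throughout the support.

*Local choices.* For each $i$ and each piece $x$ of index $i$ we make three choices, depending only on $(i,x,t_i,\pi_i)$.

First we choose a piece $y\ge x$. If $t_i$ is empty, let $y=x$. Otherwise let $(t',f')=F(t_i,k_x\pi_{i,0},N_x,a)$. Take a direct limit $H'\ge N_x$ of $t'$, with placement $\pi'$ satisfying $\pi'_0=f'$. Let $H\le U$ be the union of the ranges of $\pi_i$. There is an embedding $k:H\to H'$ with $k\pi_i\subseteq\pi'$. It extends $k_x$, and $a\notin kH$ by 1.11(2)(c). By 1.6(1), extend it to a piece $y$. Thus $\pi'$ places $t'$ in $N_y$ and extends $k_y\pi_i$.

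Second, choose pieces $y^0,y^1\ge y$ of a common index $j>i$. If $t_i$ is empty or $2^\lambda=\kappa$, take them from 1.10. Otherwise take any $y^0=y^1$, using 1.6(1).

Third, form a tower $t^+$ by putting $U_j$ on top of $t_i$, with connecting maps $\pi_i$. If $t_i$ is empty, let $t^+$ be the two-level tower $U_i\le U_j$. Extend $\pi_i$ by inclusions to a placement $\pi^+$ of $t^+$ in $U$.

*The colouring.* Suppose $z\subseteq i$ codes a piece $x$ of index $i$, a map $h$ on $N_x$, and a set $z'\subseteq i$. With the choices made for $(i,x)$, let $(s,f)=D(i,z',t^+,\pi^+_0)$, and let $e$ be the map from the bottom to the top of $s$. Put $G_c(i,z)=1$ exactly when
$$(ef^{-1}h,\ \mathrm{id}_{U_j})\ \text{ is an amalgam equivalent to }\ (\mathrm{id}_{N_x},\ k_{y^1}).$$
Clause (a) holds, with $G_*$ the colouring for the condition of empty support.

*The two conditions.* Given $g$, build a continuous chain of $\kappa$ pieces starting from $(N_*,k_*)$. From a piece $x$ of index $i$, pass to its $y^{g(i)}$. The indices visited form a club $C$; let $x_i$ be the piece of index $i\in C$. The union of the chain is an embedding $k:U\to W\subseteq\kappa$ with $a\notin kU$.

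The towers $t'$ and placements $\pi'$ chosen for the $x_i$ form a lift of $kc$ on $W$, witnessed by $a$ and $\ell=\mathrm{id}$. Identifying $kU$ with $U$ gives $c^1$. The pairs $(t^+,\pi^+)$ chosen for the $x_i$ form $c^0$.

*Clause (b).* Suppose $d\ge c^0|S$ and $U_d$ realizes $(U,U_{c^1})$. Renaming over $U$, assume $U_d\subseteq\kappa$. There is an embedding $h:W\to U_d$ with $hk=\mathrm{id}_U$. Take $X$ from 1.13(2) for $c^0|S\le d$, and let $Y$ code $(W,k,h,X)$.

For almost all $i\in S$ the following hold. The set $Y\cap i$ codes $x_i$, $h\restriction N_{x_i}$ and $X\cap i$, and $hN_{x_i}\subseteq U_d[i]$. The tower $s$ computed by the colouring is an initial segment of $t^d_i$, and $f=\pi^d_{i,0}$. Finally, $\pi^d_i$ embeds the top of $s$ in $U_d$ over $U_j$.

This last embedding carries $(ef^{-1}h\restriction N_{x_i},\mathrm{id}_{U_j})$ to $(h\restriction N_{x_i},\mathrm{id}_{U_j})$. The map $h$ carries $(\mathrm{id}_{N_{x_i}},k_{y^{g(i)}})$ to the same pair, so these amalgams are equivalent. For almost all $i\in S$, the pieces $y^0,y^1$ came from 1.10. Hence $G_c(i,Y\cap i)=g(i)$ for almost all $i\in S$, a contradiction. $\square_{1.14}$

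$$*\qquad*\qquad*$$

**1.15 Definition.** We fix sets $A_{\alpha,\xi}\subseteq A_\alpha\subseteq\kappa$ for $\alpha,\xi<\theta$.

1) If $2^\kappa=\theta$, all these sets are $\kappa$, and we call them *free* for every condition. In this case $2^\lambda=\kappa$.

2) If $2^\kappa>\theta$, choose $g_*$ escaping $(G_*')'$ on $\kappa$ and apply 1.7 twice. This gives pairwise almost disjoint sets $A_\alpha$, each containing pairwise almost disjoint sets $A_{\alpha,\xi}$ on which $g_*$ escapes $G_*$. A set is *free* for $c$ if it is almost disjoint from $\operatorname{supp}c$.

By 1.13(1), freeness is preserved at limits of runs.

**1.16 Claim.** Assume $I(\theta,\mathfrak K)<2^\theta$ and $A_\alpha$ is free for $c$. *Then* there are $c^0,c^1,c^2\ge c$, with supports contained in $\operatorname{supp}c\cup A_\alpha$, and $\xi<\theta$, such that:

- (a) $c^0|A_{\alpha,\zeta}$ forbids $(U_c,U_{c^1})$ for every $\zeta<\theta$;
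- (b) $A_{\alpha,\xi}$ is free for $c^2$;
- (c) if $d\ge c^2$, $\operatorname{supp}d\subseteq\operatorname{supp}c^2\cup A_{\alpha,\xi}$, and $d$ forbids a pair $(U_c,W)$, then $c^2$ already forbids it.

*Proof.* We may assume $U_c=U$. Apply 1.14, with $g=g_*$ if $2^\kappa>\theta$, and otherwise with any $g$ escaping $G_c$ on $\kappa$. In the resulting $c^0$, restore the towers of $c$ outside $A_\alpha$. This gives (a).

Suppose there are no suitable $c^2$ and $\xi$. We build a tree of runs starting at $c$, with last conditions $c_\rho$ for $\rho\in{}^{<\theta}2$, taking limits at limit levels. For $\rho$ of length $\xi$, we keep $\operatorname{supp}c_\rho\subseteq\operatorname{supp}c\cup A_\alpha$, and keep $A_{\alpha,\zeta}$ free for $c_\rho$ for all $\zeta\ge\xi$.

Clause (c) must fail for $c_\rho$ and $\xi$; let $d$ and $W$ witness this. Some $d'\ge c_\rho$ has a model realizing $(U_c,W)$. Let $c_{\rho0}$ be a lift of $d$, and $c_{\rho1}$ a lift of $d'|\operatorname{supp}c_\rho$. Both extend $c_\rho$ and meet the requirements.

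Each branch gives a model of size $\theta$. An embedding of a big model into it has its range in some stage of the run. So branches through $\rho1$ realize $(U_c,W)$, and branches through $\rho0$ do not. We have $2^\theta$ models, pairwise nonisomorphic over $U_c$. A model of size $\theta$ admits at most $\theta^\kappa=2^\kappa$ embeddings of $U_c$. Hence $2^\theta\le I(\theta,\mathfrak K)\cdot2^\kappa<2^\theta$, a contradiction. $\square_{1.16}$

**1.17 Theorem.** Assume

- (a) $2^\lambda<2^{\lambda^+}<2^{\lambda^{++}}$;
- (b) $\mathfrak K$ is an abstract elementary class with $LS(\mathfrak K)\le\lambda$, categorical in $\lambda$ and $\lambda^+$;
- (c) $I(\lambda^{++},\mathfrak K)<2^{\lambda^{++}}$.

*Then* every triple has a minimal triple above it.

*Proof.* Otherwise 1.4 holds. We construct $2^\theta$ nonisomorphic models of size $\theta$.

*The models.* Starting from a condition of empty support, build a tree of runs with last conditions $c_\eta$ for $\eta\in{}^{<\theta}3$, taking limits at limit levels. For $\eta$ of length $\alpha$, every $A_\beta$ with $\beta\ge\alpha$ will be free for $c_\eta$. Apply 1.16 to $c_\eta$ and $\alpha$, and let $c_{\eta m}$ be a lift of $c^m_\eta$ for $m<3$. Write $w_\eta$ for the pair $(U_{c_\eta},U_{c^1_\eta})$.

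If $2^\kappa=\theta$, add the following bookkeeping. List all pairs $P\le W$ of big models with universes contained in $\theta$ in a sequence of length $\theta$, each pair appearing cofinally often. If the $\alpha$-th pair has $P\le U_{c_\eta}$ and $c^m_\eta$ does not forbid it, extend $c^m_\eta$ to realize it before taking the lift.

By renaming new elements, make the universe of each $U_{c_\eta}$ an ordinal below $\theta$. Each $\eta\in{}^\theta3$ then gives a model $V_\eta$ with universe $\theta$, and $U_{c_{\eta\restriction\delta}}$ has universe $\delta$ for almost all $\delta$.

*Isomorphisms predict digits.* Let $h:V_\eta\cong V_\nu$. Let $E$ be a club of $\delta$ at which both branches have universe $\delta$ and $h$ maps $\delta$ onto itself. For $\delta\in E$, the map $h\restriction\delta$ carries $w=w_{\eta\restriction\delta}$ to a pair $hw$, well defined up to isomorphism over $U_{c_{\nu\restriction\delta}}$. We prove:

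$(*)$ if $\delta\in E$, $\eta(\delta)<2$ and $\nu(\delta)=2$, then $\eta(\delta)=0$ if and only if $c^2_{\nu\restriction\delta}$ forbids $hw$.

If $\eta(\delta)=1$, then $V_\eta$ realizes $w$. So $V_\nu$ realizes $hw$, and $c^2_{\nu\restriction\delta}$ does not forbid it.

Let $\eta(\delta)=0$. It suffices to find a condition $d$ as in 1.16(c), for $c^2_{\nu\restriction\delta}$, that forbids $hw$.

Suppose $2^\kappa=\theta$. By 1.16(a), $V_\eta$ does not realize $w$, so $V_\nu$ does not realize $hw$. Take $\alpha>\delta$ at which a copy of $hw$ is listed. By the bookkeeping, $d=c^{\nu(\alpha)}_{\nu\restriction\alpha}$ forbids it.

Suppose $2^\kappa>\theta$. Let $S=\operatorname{supp}c^2_{\nu\restriction\delta}$, and let $B=A_{\delta,\xi}$ be the set that 1.16(b) provides for this condition. So $S$ and $B$ are almost disjoint. Take $\delta'\in E$ above $\delta$. The conditions $c_{\nu\restriction\delta'}$ and $hc_{\eta\restriction\delta'}$ have the same model. Let $d$ agree with the first on $S$, agree with the second on $B\setminus S$, and have empty towers elsewhere. Then $\operatorname{supp}d\subseteq S\cup B$, and
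$$d\ \ge\ c_{\nu\restriction\delta'}|S\ \ge\ c^2_{\nu\restriction\delta},\qquad\qquad d\ \ge\ h(c_{\eta\restriction\delta'}|B)\ \ge\ h(c^0_{\eta\restriction\delta}|B).$$
By 1.16(a) the last condition forbids $hw$, so $d$ does too. This proves $(*)$.

*The count.* Define a colouring $G$ of $\theta$ as follows. On a code for $(\eta\restriction\delta,\nu\restriction\delta,h\restriction\delta)$, its value is $0$ if $c^2_{\nu\restriction\delta}$ forbids $hw_{\eta\restriction\delta}$, and $1$ otherwise. By 1.3(2), take disjoint sets $E_\varepsilon$, $\varepsilon<\theta$, and $g$ escaping $G$ on each of them. For $u\subseteq\theta$, let $\eta_u$ equal $g$ on $\bigcup_{\varepsilon\in u}E_\varepsilon$ and equal $2$ elsewhere.

Suppose $\varepsilon\in u\setminus v$ and $h:V_{\eta_u}\cong V_{\eta_v}$. Let $X$ code $(\eta_u,\eta_v,h)$. By $(*)$, $g(\delta)=G(\delta,X\cap\delta)$ for almost all $\delta\in E_\varepsilon$, contrary to the choice of $g$. So the $2^\theta$ models $V_{\eta_u}$ are pairwise nonisomorphic, contradicting (c). $\square_{1.17}$

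**1.18 Remark.** The statement in [Sh:603] also assumes that there is a model of size $\lambda^{++}$. The proof above does not use this.
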